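\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}

\title{A Frobenius--Nirenberg theorem without loss of regularity}
\author{Claude}
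\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nirenberg's complex Frobenius theorem provides local coordinates in which a Levi-flat CR vector bundle is constant. For families of class $\cC^{r,s}$ that are at least Lipschitz in the space variables, we determine exactly the pairs $(r,s)$ for which the coordinates can always be chosen in the same class. In particular, a $C^k$ bundle has $C^k$ coordinates for every $k\geq1$, and a Lipschitz bundle has bi-Lipschitz coordinates. When the underlying real distribution is Lipschitz, we also prove a theorem without loss for every H\"older exponent in $(0,1)$. It rests on a Newlander--Nirenberg theorem valid for all such exponents. Finally, we give a negative answer to a question of Nirenberg on analytic families.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Consider a complex subbundle $S$ of the complexified tangent bundle of a domain in $\R^N$. It is a \emph{CR vector bundle} when $S+\ov S$ has constant rank. We then define $n,M,L$ by
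\[
\rank S=n+M,\qquad \rank(S+\ov S)=2n+M,\qquad N=2n+M+L.
\]
A Lipschitz bundle is \emph{formally integrable} when it contains, almost everywhere, the bracket of any two of its Lipschitz sections. A CR vector bundle is \emph{Levi-flat} when $S$ and $S+\ov S$ both have this property. The model is the bundle on $\C^n_z\times\R^M_t\times\R^L_\xi$ with frame
\begin{equation}\label{model}
\pd_{\ov z_1},\dots,\pd_{\ov z_n},\ \pd_{t_1},\dots,\pd_{t_M}.
\end{equation}
If $S+\ov S$ is Lipschitz and formally integrable, it is tangent to a foliation with $C^{1,1}$ leaves. We say that a homeomorphism $F$ between open subsets of $\R^N$ \emph{normalizes} $S$ if it maps each leaf $C^1$ diffeomorphically onto an open subset of a plane $\xi=\text{const}$ and carries $S$ to the span of \eqref{model}. For a $C^1$ diffeomorphism this simply says that $F_*S$ is the model. Nirenberg~\cite{Ni57} proved that a smooth Levi-flat bundle is locally normalized by a smooth diffeomorphism. We begin with the simplest case of our results.

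\begin{prop}\label{single}
Let $k\geq1$ be an integer. A Levi-flat CR vector bundle of class $C^k$ $($resp.\ $C^{k-1,1})$ is normalized near each point by a map $F$ such that $F$ and $F^{-1}$ are of class $C^k$ $($resp.\ $C^{k-1,1})$.
\end{prop}

For families we use the spaces of Gong~\cite{Go20}, with the Lipschitz endpoints added. An \emph{exponent} is an element of $[0,\infty]$ or a symbol $k+\Lip$ with $k\in\N=\{0,1,\dots\}$. Exponents are ordered so that $k+a<k+\Lip<k+1$ for $0\leq a<1$. The integer and fractional parts of $r$ are denoted by $[r]$ and $\{r\}$, with
\[
[k+\Lip]=k,\qquad [\infty]=\infty,\qquad \{k+\Lip\}=\{\infty\}=1.
\]
Let $s\leq r$ be exponents and let $u^\la(y)$, $\la\in[0,1]$, be a family of functions. Call $u$ \emph{$(r,s)$-H\"older} if it is continuous in $(y,\la)$ and satisfies, uniformly on compact sets, H\"older conditions of order $\{r\}$ in $y$ and of order $\{s\}$ in $\la$. A condition of order $0$ is void. Call a derivative $\pd_y^i\pd_\la^j$ \emph{allowed} if $|i|+j\leq[r]$ and $j\leq[s]$. The family is in $\cC^{r,s}$ if all its allowed derivatives are $(r,s)$-H\"older. A family of bundles is in $\cC^{r,s}$ if, locally in $(y,\la)$, it has frames in this class. The numbers $n,M$ are always assumed to be independent of $\la$.

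Put $s_*=s$ for $s<\Lip$, and $s_*=1$ otherwise. Our main theorem is the following.

\begin{thm}\label{main}
Let $\Lip\leq r\leq\infty$ and $0\leq s\leq r$.
\begin{enumerate}
\item[(i)] Suppose that
\begin{equation}\label{adm}
\{s\}\leq s_*\{r\}.
\end{equation}
Let $\{S^\la\}\in\cC^{r,s}$ be a family of Levi-flat CR vector bundles near $p\in\R^N$. Then $S^\la$ is normalized, on a neighborhood of $p$ independent of $\la\in[0,1]$, by a map $F^\la$ with $F^\la(p)=0$ such that
\[
\{F^\la\}\in\cC^{r,s}\ \text{near }p,\qquad \{(F^\la)^{-1}\}\in\cC^{r,s}\ \text{near }0 .
\]
\item[(ii)] If \eqref{adm} fails, there is a $\cC^{r,s}$ family of real line bundles in $\R^3$ that is not normalized near $0$ by any $\cC^{r,s}$ family of diffeomorphisms.
\end{enumerate}
\end{thm}

Proposition~\ref{single} is the case of a constant family, with $s=0$. Condition \eqref{adm} holds for every $s$ when $r=\infty$ or $r=k+\Lip$. For real $r,s$ it says that $s=0$, or that $s\geq1$ and $\{s\}\leq\{r\}$. This is the standing assumption of~\cite{Go20}, where it is imposed for the sake of the chain rule. By (ii), it is necessary for a theorem without loss.

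For finite $r$, Gong~\cite[Theorem 1.3]{Go20} obtained $\{F^\la\}\in\cC^{r',s}$ for all $r'<r$ if $s=0$ and $r>1$, or if $s\in\N$ and $r>s+2$. He obtained $\{F^\la\}\in\cC^{r',s'}$ for all $r'<r$, $s'<s$ if $r\geq s+3\geq4$ and $\{r\}\geq\{s\}>0$, or if $r=s>1$. Theorem~\ref{main} removes both losses, the gaps between $r$ and $s$, and the restriction $r>1$.

We next go below Lipschitz regularity. For a $C^\alpha$ bundle with $\alpha>1/2$, formal integrability still has a meaning: the distribution $\langle\theta,[X,Y]\rangle$ should vanish for all $C^\alpha$ sections $X,Y$ of $S$ and $\theta$ of its annihilator $S^\perp$; see~\cite{HT03,Ya22b}. For $\alpha\leq1/2$ this expression is in general undefined, and we use the following condition instead. A bundle is called \emph{elliptic} if $L=0$, in which case $S^\perp$ has rank $n$. We write $H^\sigma$ for the $L^2$ Sobolev spaces.

\begin{defn}\label{weak}
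Let $0<\sigma<\alpha<1$. An elliptic bundle $S$ of class $C^\alpha$ is \emph{$\sigma$-integrable} if near each point there are a nowhere vanishing $C^\alpha$ section $\Omega$ of $\Lambda^nS^\perp$ and a $1$-form $\beta$ with coefficients in $H^{-\sigma}_\loc$ such that
\[
d\Omega=\beta\wedge\Omega .
\]
It is \emph{weakly integrable} if it is $\sigma$-integrable for some $\sigma\in(0,\alpha)$.
\end{defn}

\begin{prop}\label{NN}
Let $0<\alpha<1$. For an elliptic bundle $S$ of class $C^\alpha$, and in particular for a $C^\alpha$ almost complex structure, the following are equivalent.
\begin{enumerate}
\item[(a)] $S$ is locally normalized by $C^{1+\alpha}$ diffeomorphisms.
\item[(b)] $\Lambda^nS^\perp$ is locally spanned by closed $C^\alpha$ forms.
\item[(c)] $S$ is weakly integrable.
\end{enumerate}
\end{prop}

\begin{thm}\label{rough}
Let $0<r<1$ and $0\leq s\leq r$ be real numbers. Let $\{S^\la\}\in\cC^{r,s}$ be a family of CR vector bundles such that $S^\la+\ov{S^\la}$ is formally integrable and Lipschitz in $(y,\la)$. Assume that the restriction of $S^\la$ to each leaf is weakly integrable; for $r>1/2$ this holds if $S^\la$ is formally integrable in the sense of distributions. Then the conclusion of Theorem~{\rm\ref{main}(i)} holds. Moreover, $F^\la$ is of class $C^{1+r}$ on each leaf, and the pull-backs of the vector fields \eqref{model} are of class $C^{r'}$ for every $r'<r$.
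\end{thm}

In neither theorem can $F^\la$ be made more regular than $S^\la$; see Example~\ref{nogain}.

Our last result concerns analytic dependence on $\la$. As reported in~\cite{Go20}, Nirenberg asked in~\cite{Ni57} whether an analytic family of $C^\infty$ Levi-flat bundles can be normalized by an analytic family of $C^\infty$ diffeomorphisms. Gong disproved a finitely smooth analogue and left the question open. Following him, we call a family analytic if it has a continuous extension, holomorphic in $\la$, to a complex neighborhood of the parameter set.

\begin{prop}\label{analytic}
There is a real function $a\in C^\infty(\R^2)$ such that the line bundles spanned by $\pd_x+\la a(x,y)\pd_y$ are not normalized, near $(x,y,\la)=0$, by any analytic family of $C^1$ diffeomorphisms.
\end{prop}

The closest earlier work is that of Yao. In~\cite{Ya22a} he proved that a Levi-flat bundle of H\"older--Zygmund class $C^r_*$, $r>1$, is normalized by a $C^r_*$ diffeomorphism, and he gave versions with parameter for elliptic structures. Thus for non-integer $r>1$, Theorem~\ref{main}(i) without parameter is due to him, and so essentially is the case $r=s$, since $\la$ may be treated as a coordinate. For an integer $k\geq2$, a $C^k_*$ map need not be $C^{k-1,1}$, so his theorem does not give Proposition~\ref{single}.

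For Lipschitz Levi-flat CR structures of arbitrary dimension, Hill and Taylor~\cite{HT07} found normalizing homeomorphisms that are H\"older of any order less than $1/2$. In his thesis~\cite{Ya22b}, Yao treated $S\in C^r$, $1/2<r<1$, with $S+\ov S$ Lipschitz. He obtained coordinates and coordinate vector fields of class $C^{2r-1}$. For Lipschitz or $C^1$ bundles this yields homeomorphisms that are H\"older of any order less than $1$. Proposition~\ref{single} replaces these by bi-Lipschitz maps and $C^1$ diffeomorphisms, while Theorem~\ref{rough} replaces $2r-1$ by $r$ for the coordinates and removes the condition $r>1/2$. Yao's results for Zygmund data of integer order and for log-Lipschitz $S+\ov S$ are not contained in ours.

The Newlander--Nirenberg theorem~\cite{NN57} was proved with reduced smoothness by Nijenhuis--Woolf~\cite{NW63}, who also allowed parameters, by Malgrange~\cite{Ma69}, and by Webster~\cite{We89}. Street~\cite{St20} obtained the sharp result for elliptic structures of class $C^r_*$, $r>1$. Hill and Taylor~\cite{HT03} reached almost complex structures in $C^\alpha\cap H^{\kappa,q}$ with $\alpha<\kappa$, $\alpha+\kappa>1$ and $\kappa q>2n$, which includes $C^\alpha$ for $\alpha>1/2$. Their integrable structures are weakly integrable by Lemma~\ref{forms}(b). Proposition~\ref{NN} requires no additional Sobolev regularity.

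We use Malgrange's factorization, as do~\cite{HT03,HT07,St20,Ya22a}: a first change of coordinates makes the structure real analytic, and a second one is given by the holomorphic Frobenius theorem. Three observations prevent a loss of regularity. First, Malgrange's gauge condition is an equation in divergence form. It can therefore be solved for every H\"older exponent, and the solution, measured in $W^{1,p}$, depends smoothly on the coefficients, measured in the sup norm. The model for this estimate is the treatment of the Beltrami equation by Ahlfors and Bers~\cite{AB60}. Second, on a torus the solution operator commutes with translations, so that space variables can be treated as parameters. Third, the new coefficients lose no regularity in the parameter when they are regarded as distributions, and the elliptic system they satisfy turns this weak information into strong estimates.

Section~\ref{sec2} introduces function classes and adapted frames; two chain rules stated there are proved in the appendix. Section~\ref{sec3} treats weak integrability. Section~\ref{sec4} contains the real Frobenius theorem and the counterexamples. The gauge is constructed in section~\ref{sec5}. Elliptic structures are treated in section~\ref{sec6}, and the general case in section~\ref{sec7}.

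\section{H\"older classes and adapted frames}\label{sec2}

Put $\nu=2n+M$, $x=(z,t)\in\R^\nu$ and $y=(x,\xi)\in\R^N$. Let $\BB_\rho$ be the ball $|x|<\rho$. We regard $\ov\BB_4$ as a subset of the torus $\T=\R^\nu/(10\mathbb Z)^\nu$. The norm of $C^a$ is written $|\cdot|_a$.

It is convenient to treat all types of regularity at once.

\begin{defn}
A \emph{class} $\cX$ in $q$ variables is given by numbers $a_1,\dots,a_q\in[0,1]$ and a finite nonempty set $\Gamma\subset\N^q$ such that $\gamma'\leq\gamma\in\Gamma$ implies $\gamma'\in\Gamma$. Its \emph{order} is $\max_\Gamma|\gamma|$. A map $u$ from a compact box $\Pi\subset\R^q$ to a Banach space is \emph{of class $\cX$} if, for $\gamma\in\Gamma$, the derivative $\pd^\gamma u$ exists, is continuous, and satisfies
\[
\|\pd^\gamma u(\mu)-\pd^\gamma u(\mu')\|\leq C\omega(\mu,\mu'),\qquad
\omega(\mu,\mu'):=\sum_{\mu_i\neq\mu_i'}|\mu_i-\mu_i'|^{a_i}.
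\]
On other domains we require this on every compact box.
\end{defn}

For $r<\infty$ the space $\cC^{r,s}$ is such a class, and $\cC^{\infty,s}$ is an intersection of such classes. Each class is preserved by composition on the left with a map that has bounded derivatives of all orders on a convex set. We need a version of this fact that involves two norms.

\begin{defn}
Let $\cA$ be an open ball in a space $C^\alpha(\T)$ of vector-valued functions, regarded as a real Banach space. A map $\cT$ from $\cA$ to a Banach space is \emph{$j$-regular} if it is of class $C^j$ and
\[
\|\cT^{(i)}(A)[u_1,\dots,u_i]\|\leq C|u_1|_0\cdots|u_i|_0,\qquad A\in\cA,\quad 0\leq i\leq j .
\]
\end{defn}

\begin{lemma}\label{chain1}
Let $\cT$ be $j$-regular and let $\cX$ have order less than $j$. Suppose that $A^\mu\in\cA$ for $\mu\in\Pi$, and that $\mu\mapsto A^\mu$ is of class $\cX$ as a map into $C^0(\T)$. Then $\mu\mapsto\cT(A^\mu)$ is of class $\cX$.
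\end{lemma}

Condition \eqref{adm} enters the proof of Theorem~\ref{main}(i) only through the next lemma.

\begin{lemma}\label{chain2}
Let $r\geq\Lip$ and $s\leq r$ satisfy \eqref{adm}. Let $\Xi^\la(y)$ be a family of maps that is continuous, and locally uniformly Lipschitz in $y$ and H\"older of order $s_*$ in $\la$.
\begin{enumerate}
\item[(a)] If $u$ is $(r,s)$-H\"older, so is $u^\la\circ\Xi^\la$.
\item[(b)] The class $\cC^{r,s}$ is closed under composition.
\item[(c)] If the $\Xi^\la$ are the inverses of a $\cC^{r,s}$ family of homeomorphisms, then $\{\Xi^\la\}\in\cC^{r,s}$.
\end{enumerate}
\end{lemma}

For real $s\leq r<1$, it is clear that $\cC^{r,s}$ is preserved by composition, on either side, with families that are Lipschitz in $(y,\la)$.

We write $\tau=(\ov z,t)$ and $D_a=\pd/\pd\tau_a$, so that \eqref{model} is $D_1,\dots,D_{n+M}$. In frames and forms, the indices $a,b$ run from $1$ to $n+M$ and $k,l$ from $1$ to $n$, and repeated indices are summed. The following frames are those of~\cite{We89,Go20}, up to notation.

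\begin{lemma}\label{frame}
Let $\{S^\la\}$ be a continuous family of CR vector bundles near $p$, uniformly of class $C^\alpha$ in $y$, where $0<\alpha<1$. Given $\epsilon>0$, there are invertible affine maps $\varphi^\la$, smooth in $\la\in[0,1]$ and sending $p$ to $0$, with the following property. On $\{|x|<5,\ |\xi|<5\}$ the bundles $\varphi^\la_*S^\la$ and $\varphi^\la_*(S^\la+\ov{S^\la})$ have frames
\begin{equation}\label{frames}
Z_a=D_a+A_a^k\pd_{z_k}+e_a\cdot\pd_\xi,\qquad Y_j=\pd_{x_j}+c_j\cdot\pd_\xi\quad(1\leq j\leq\nu),
\end{equation}
respectively, where $c$ is real and $|(A^\la,e^\la,c^\la)|_\alpha<\epsilon$.
\end{lemma}

\begin{proof}
The spaces $S_p^\la\cap\ov{S_p^\la}\subset S_p^\la\subset S_p^\la+\ov{S_p^\la}$ form continuous vector bundles over $[0,1]$. Choose, continuously in $\la$, a real basis of the first. Complete it by vectors $W_1,\dots,W_n$ to a basis of the second. The first basis together with the real and imaginary parts of the $W_k$ is a real basis of the third, and we complete it to a basis of $\R^N$. This gives a continuous path of linear maps taking $S^\la_p$ to the model. Approximate the path uniformly by a polynomial one.

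After the resulting affine change, $S^\la$ has a unique frame of the form $Z_a$ near $0$, with $(A^\la,e^\la)(0)$ as small as we like. The real parts of all $Z_a$ and the imaginary parts of $Z_1,\dots,Z_n$ form a basis of $S^\la+\ov{S^\la}$. Hence the frame $Y_j$ exists, and $c$ is a smooth function of $(A,e)$ that vanishes at $0$. A dilation replaces $A^\la(y)$ by $A^\la(\delta y)$, and similarly for $e,c$. For small $\delta$ this gives the required bound.
\end{proof}

Under the hypotheses of Theorem~\ref{main}(i) or Theorem~\ref{rough}, the composition properties above show that $A,e,c\in\cC^{r,s}$. In the second case $c$ is also Lipschitz in $(y,\la)$.

\section{Weak integrability}\label{sec3}

Let $0<\sigma<\alpha<1$. The square of the norm of $H^\sigma$ is equivalent to
\begin{equation}\label{gagl}
\|u\|_{L^2}^2+\int_{|v|<1}\|u(\cdot+v)-u\|_{L^2}^2\,|v|^{-\nu-2\sigma}\,dv .
\end{equation}
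It follows that $C^\alpha\subset H^\sigma_\loc$, that $H^\sigma_\loc$ is invariant under bi-Lipschitz maps, and that multiplication by $f\in C^\alpha$ has norm at most $C|f|_\alpha$ on $H^\sigma$. By duality the same bound holds on $H^{-\sigma}$. This defines the product in Definition~\ref{weak}.

For a matrix $A=(A_a^k)$ of $C^\alpha$ functions of $x$ with small sup norm, let $S_A$ be the elliptic bundle spanned by $Z_a^A=D_a+A_a^k\pd_{z_k}$. Put
\[
\theta^k=dz_k-A_a^k\,d\tau_a,\qquad \Omega_A=\theta^1\wedge\dots\wedge\theta^n .
\]
The $\theta^k$ span $S_A^\perp$. If also $A\in H^{1-\sigma}_\loc$, we can define
\[
\cN^k_{ab}(A)=Z^A_aA^k_b-Z^A_bA^k_a\in H^{-\sigma}_\loc .
\]

\begin{lemma}\label{forms}
{\rm(a)} The property of being $\sigma$-integrable is invariant under $C^{1+\alpha}$ diffeomorphisms.

{\rm(b)} If $A\in C^\alpha\cap H^{1-\sigma}_\loc$ and $\cN(A)=0$, then $S_A$ is $\sigma$-integrable.

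{\rm(c)} Let $A,g\in C^\alpha\cap H^{1-\sigma}_\loc$, with $g$ nowhere zero. If $d(g\Omega_A)=\beta\wedge g\Omega_A$ for some $\beta\in H^{-\sigma}_\loc$, then $\cN(A)=0$.
\end{lemma}

\begin{proof}
(a) Let $K$ be a $C^{1+\alpha}$ diffeomorphism. Pull-back by $K^{-1}$ is continuous on compactly supported $H^\sigma$ forms. By duality, $K^*$ extends continuously to $H^{-\sigma}_\loc$ forms. Mollifying $\beta$, we get $K^*(\beta\wedge\Omega)=K^*\beta\wedge K^*\Omega$. The mollifications $\Omega_\varepsilon$ tend to $\Omega$ locally uniformly, and $d\Omega_\varepsilon\to d\Omega$ in $H^{-\sigma}_\loc$. Since $dK^*\Omega_\varepsilon=K^*d\Omega_\varepsilon$ holds for any $C^1$ map, we obtain $dK^*\Omega=K^*\beta\wedge K^*\Omega$.

(b), (c) Let $\Omega_A^k$ be the product $\Omega_A$ with $\theta^k$ omitted, and let $\cN^k=\sum_{a<b}\cN^k_{ab}\,d\tau_a\wedge d\tau_b$. For smooth $A$ and $g$, the formula $df=(\pd_{z_l}f)\theta^l+(Z^A_af)\,d\tau_a$ gives
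\begin{equation}\label{dOmega}
d(g\Omega_A)=(Z_a^Ag+g\,\pd_{z_k}A^k_a)\,d\tau_a\wedge\Omega_A+g\sum_k(-1)^k\cN^k\wedge\Omega_A^k .
\end{equation}
In general, the mollifications of $A,g$ converge locally in $H^{1-\sigma}$ and in $C^{\alpha'}$ for $\sigma<\alpha'<\alpha$, so \eqref{dOmega} persists. Taking $g=1$ proves (b). For (c), multiply \eqref{dOmega} by $\theta^k$ to get $g\,\cN^k\wedge\Omega_A=0$. The terms containing $dz_1\wedge\dots\wedge dz_n$ then give $\cN^k=0$.
\end{proof}

We will need to restrict an equation between distributions to every leaf. For this we use a commutator estimate of the type found in~\cite{CET94}; compare also~\cite{HT07,Ya22b}.

\begin{lemma}\label{leaf}
Let $1/2<\alpha<1$. Suppose that $S$ and $S+\ov S$ have the frames \eqref{frames}, with $A,e\in C^\alpha$ and $c$ Lipschitz, and that both bundles are formally integrable. Then the restriction of $S$ to each leaf is $\frac12$-integrable.
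\end{lemma}

\begin{proof}
Write $u_\varepsilon=u*\psi_\varepsilon$ for an even mollifier $\psi$. For $f,u\in C^\alpha$ and a first order derivative $\pd$, we have
\[
(f\pd u)_\varepsilon(y)-f(y)\,\pd u_\varepsilon(y)=\varepsilon^{2\alpha-1}\langle\pd\tilde u,\tilde f\psi\rangle,
\]
where $\tilde u(v)=\varepsilon^{-\alpha}(u(y+\varepsilon v)-u(y))$ and $\tilde f$ is defined in the same way. These two functions are locally bounded in $C^\alpha\subset H^{1/2}_\loc$, uniformly in $y$ and $\varepsilon$. So the pairing is bounded.

Formal integrability gives $Z_aA_b-Z_bA_a=0$. By the estimate just proved,
\[
Z_a(A_b)_\varepsilon-Z_b(A_a)_\varepsilon\to0\quad\text{locally uniformly.}
\]
A leaf is locally a graph $\xi=\phi(x)$. The $Z_a$ are tangent to it, and in the coordinate $x$ they become $Z_a^{\hat A}$, where $\hat A(x)=A(x,\phi(x))$. The functions $A_\varepsilon(x,\phi(x))$ tend to $\hat A$ in $C^{\alpha'}$ for $\alpha'<\alpha$, hence in $H^{1/2}_\loc$. Therefore $\cN(\hat A)=0$, and Lemma~\ref{forms}(b) applies.
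\end{proof}

\section{Real Frobenius structures and counterexamples}\label{sec4}

Apart from the Lipschitz exponents and the case $0<s<1$, the next lemma is contained in~\cite[Section 4]{Go20}.

\begin{lemma}\label{real}
Let $r\geq\Lip$ and $s\leq r$ satisfy \eqref{adm}. Let the $Y_j$ be as in Lemma~{\rm\ref{frame}}, with $\epsilon$ small. Suppose that $c\in\cC^{r,s}$ and that the $Y_j$ span a formally integrable bundle. Then the system
\[
\pd_{x_j}\phi^\la=c_j^\la(x,\phi^\la),\qquad\phi^\la(0,\xi)=\xi
\]
has a unique solution for $|x|<5$, $|\xi|<4$. The maps $\Phi^\la(x,\xi)=(x,\phi^\la(x,\xi))$ are homeomorphisms whose images contain $\{|x|<5,\ |\xi|<3\}$, and both they and their inverses are in $\cC^{r,s}$.
\end{lemma}

\begin{proof}
The brackets $[Y_i,Y_j]$ have no $x$-components, so they vanish almost everywhere. By Hartman's theorem (\cite{Ha70}; see~\cite[Proposition 2.1]{HT07}), Lipschitz vector fields with vanishing brackets have commuting local flows. Hence the system is locally uniquely solvable with any initial point. Since $c$ is small, the solutions continue along rays over the whole ball, and $|\phi-\xi|<1$. Thus $\phi^\la(x,\xi)=\psi(1)$, where
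\begin{equation}\label{ode}
\psi'(u)=x_jc_j^\la(ux,\psi(u)),\qquad\psi(0)=\xi .
\end{equation}
The inverse of $\Phi^\la$ is obtained by solving the same equation backwards. It therefore suffices to study solutions of \eqref{ode} as functions of $(y,\la)$, uniformly in $u$.

By Gronwall's inequality, $\psi$ is continuous, Lipschitz in $y$ and H\"older of order $s_*$ in $\la$. This settles the case $r=\Lip$. For $r\geq1$, the allowed derivatives of $\psi$ exist and are continuous. This follows by induction on $[r]$, adjoining to \eqref{ode} the variational equation for $\pd_y\psi$ or, when $[s]\geq1$, for $\pd_\la\psi$. Each allowed derivative of positive order solves an inhomogeneous linear equation with constant initial value. Its coefficients are polynomials in $u$, $x$, allowed derivatives of $\psi$ of lower order, and allowed derivatives of $c$ evaluated at $(ux,\psi)$. They are $(r,s)$-H\"older by induction and Lemma~\ref{chain2}(a). By Gronwall's inequality, so is the solution.
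\end{proof}

The first example is a variant of the examples in~\cite[Section 4]{Go20}.

\begin{exmp}\label{nogain}
Let $S^\la$ be spanned by $\pd_{\ov z}+a(\xi,\la)\pd_z$ in $\C\times\R$, with $|a|<1$. Let $w$ be the complex component of a continuous normalizing family. Then $\pd_{\ov z}w=-a\,\pd_zw$ and $\pd_zw\neq0$. Near a given $(\xi,\la)$ we can choose a test function $\chi(z)$ with $\int w\,\pd_z\chi\neq0$, and then
\[
a=-\int w\,\pd_{\ov z}\chi\Big/\int w\,\pd_z\chi .
\]
So $a$ belongs to every class that contains $w$, and no gain of regularity is possible.
\end{exmp}

\begin{proof}[Proof of Theorem~{\rm\ref{main}(ii)}]
Suppose that $\{s\}>s_*\{r\}$. Then $s_*>0$. Since $\{s\}\leq s_*$, we have $\{r\}<1$, so $r$ is a real number and $k:=[r]\geq1$. Choose $\kappa$ with $\{r\}<\kappa<1$ and $s_*\kappa<\{s\}$. Put $f(\eta)=\max(\eta,0)^{k+\kappa}$ and
\[
X^\la=\pd_1+\la^{s_*}\pd_2+f(y_2)\pd_3 .
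\]
This family is in $\cC^{r,s}$. Suppose that a $\cC^{r,s}$ family of diffeomorphisms normalizes it near $0$. Since $X^0=\pd_1$ at $0$, one of the two $\xi$-components $u^\la$ satisfies $X^\la u^\la=0$ and $\pd_3u^0(0)\neq0$.

Let $V^\la$ and $W^\la$ be the restrictions of $u^\la$ and $\pd_3u^\la$ to $y_3=0$, and let $\delta=\la^{s_*}$. Then $(\pd_1+\delta\pd_2)V^\la=-fW^\la$ and $\pd_1V^0=-fW^0$. Hence, as distributions,
\[
\pd_1(\pd_1+\delta\pd_2)(V^\la-V^0)=-\pd_1\bigl(f\,(W^\la-W^0)\bigr)+\delta\pd_2(fW^0).
\]
Substitute $y_2=\delta\eta$, divide by $\delta^{k+\kappa}$, and apply $\pd_\eta^k$. The left side becomes
\[
\pd_1(\pd_1+\pd_\eta)\Bigl[\delta^{-\kappa}\bigl(\pd_2^k(V^\la-V^0)\bigr)(y_1,\delta\eta)\Bigr].
\]
The expression in brackets is $O(\la^{\{s\}-s_*\kappa})$, so the left side tends to $0$ as $\la\to0$. Since $W$ is continuous and $f$ is homogeneous, the right side tends to the distribution $W^0(y_1,0)f^{(k+1)}(\eta)$. This is not zero, a contradiction.
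\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{analytic}}]
Let $\phi(y)=y+\int_0^ye^{-1/v^2}dv$. This is a smooth diffeomorphism of $\R$ that is not analytic at $0$. Define $a(0,y)=0$ and
\[
a(x,y)=e^{-1/x^2}\quad(x>0),\qquad a(x,y)=e^{-1/x^2}/\phi'(y)\quad(x<0).
\]
An analytic normalizing family would give first integrals $u^\la=\sum_ju_j\la^j$ on a square about $0$, with $du_0(0)\neq0$, with $u_j$ continuous, and with $|u_j|\leq C^{j+1}$. Comparing powers of $\la$, we get
\[
\pd_xu_0=0,\qquad\pd_xu_j=-a\,\pd_yu_{j-1}
\]
in the sense of distributions. In particular $u_0=u_0(y)$ and $u_0'(0)\neq0$.

On $x>0$ use the coordinate $X=\int_0^xe^{-1/v^2}dv$. Then $\pd_Xu_j=-\pd_yu_{j-1}$, and so $\pd_X^ju_j=(-1)^ju_0^{(j)}$. For a test function $\chi(y)$, the function $\int u_j\chi\,dy$ is therefore a polynomial in $X$ whose $j$-th derivative is the constant $\int u_0\chi^{(j)}dy$. Fix a closed $X$-interval of length $\ell>0$. Taking the $j$-th difference with step $\ell/j$, we find
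\[
\Bigl|\int u_0\chi^{(j)}\,dy\Bigr|\leq(2j/\ell)^jC^{j+1}\|\chi\|_{L^1}.
\]
Thus $|u_0^{(j)}|\leq C(2eC/\ell)^jj!$, and $u_0$ is real analytic near $0$.

On $x<0$ the same argument applies in the coordinates $(X,\phi(y))$. It shows that $u_0\circ\phi^{-1}$ is real analytic near $0$. As $u_0'(0)\neq0$, the function $\phi=(u_0\circ\phi^{-1})^{-1}\circ u_0$ is then analytic at $0$, a contradiction.
\end{proof}

\section{Malgrange's gauge in divergence form}\label{sec5}

In this section and the next, $n\geq1$ and $0<\sigma<\alpha<1$ are fixed. No integrability is assumed in this section. Put $D_a'=4\pd_{z_a}$ for $a\leq n$ and $D_a'=D_a$ for $a>n$, so that $D_a'D_a=\Delta$. For $B=(B_a^k)$, define $\vartheta B=D_a'B_a$.

Let $A\in C^\alpha(\T)$ and $h\in C^{1+\alpha}(\T,\C^n)$ be small. Then
\[
K(z,t)=(z+h(z,t),t)
\]
is a diffeomorphism of $\T$, and $K_*S_A=S_B$. Here $B\circ K=E$ is the solution of the linear system
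\[
Z_a^A(\tau_b\circ K)\,E_b^k=Z_a^A(z_k+h_k).
\]
Thus $E=E(A,\nabla h)$ is a real analytic function of its arguments near $0$, and
\begin{equation}\label{Elin}
E_a^k=A_a^k+D_ah_k+O(|A|^2+|\nabla h|^2).
\end{equation}

\begin{prop}\label{gauge}
There are an open ball $\cA\subset C^\alpha(\T)$ centered at $0$ and a smooth map $A\mapsto h(A)$ from $\cA$ to $C^{1+\alpha}(\T)$, commuting with translations, such that $h(A)$ and the corresponding $B=B(A)$ have the following properties.
\begin{enumerate}
\item[(a)] $\vartheta B=0$ and $|h|_{1+\alpha}+|B|_\alpha\leq C|A|_\alpha$.
\item[(b)] For all $j$ and all $p<\infty$, the map $h\colon\cA\to W^{1,p}(\T)$ is $j$-regular. In particular, so is $h\colon\cA\to C^0(\T)$.
\item[(c)] If $m>j+1+\nu/2$, the map $B\colon\cA\to H^{-m}(\T)$ is $j$-regular.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The equation $\vartheta B=0$ says that the complex vector fields $B_a^kD_a'$ are divergence free. For a continuous vector field $X$ and $\chi\in C^1(\T)$, a change of variables gives
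\[
\int X\cdot\nabla\chi=\int\bigl(\det(K')\,(K')^{-1}\,X\circ K\bigr)\cdot\nabla(\chi\circ K),
\]
where $K'$ is the Jacobian matrix. Hence $\vartheta B=0$ if and only if the fields $\det(K')(K')^{-1}(E_a^kD_a')$ are divergence free. By \eqref{Elin}, this is an equation
\begin{equation}\label{gaugeeq}
\Delta h+\dv\Psi(A,\nabla h)=0,
\end{equation}
where $\Psi(A,v)$ is real analytic near $0$, $\Psi(0,0)=0$, and $\pd_v\Psi(0,0)=0$.

The operator $\Delta^{-1}\dv$ maps $C^\alpha(\T)$ boundedly into the $C^{1+\alpha}$ functions of mean zero. Since $C^\alpha(\T)$ is a Banach algebra, $(A,h)\mapsto h+\Delta^{-1}\dv\Psi(A,\nabla h)$ is smooth near $0$. Its derivative in $h$ at $0$ is the identity. The implicit function theorem gives a smooth solution $h(A)$ of mean zero satisfying (a). By uniqueness it commutes with translations. We shrink $\cA$ so that $(A,\nabla h)$ takes values in a fixed compact subset of the domain of $\Psi$, and so that $\pd_v\Psi(A,\nabla h)$ has $C^\alpha$ norm at most $1/2$.

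(b) Consider the linear system
\begin{equation}\label{lin}
\Delta u+\dv\bigl(\pd_v\Psi(A,\nabla h)\nabla u\bigr)=\dv R .
\end{equation}
It is strongly elliptic with H\"older coefficients, uniformly for $A\in\cA$. A solution of mean zero satisfies $\|\nabla u\|_{L^2}\leq2\|R\|_{L^2}$. For strongly elliptic systems in divergence form with continuous coefficients, the interior $L^p$ estimate bounds $\|\nabla u\|_{L^p}$ by $C(\|R\|_{L^p}+\|\nabla u\|_{L^2})$. The constant depends on the coefficients only through their ellipticity bounds and modulus of continuity; see~\cite[Chapter 7]{GM12}. Therefore
\begin{equation}\label{Lp}
\|u\|_{W^{1,p}}\leq C_p\|R\|_{L^p},\qquad 2\leq p<\infty,\quad A\in\cA .
\end{equation}
Note that $\cA$ does not depend on $p$.

Differentiating \eqref{gaugeeq} $j$ times, we see that $u=h^{(j)}(A)[u_1,\dots,u_j]$ solves \eqref{lin}, where $R$ is a finite sum. Each term of the sum is a derivative of $\Psi$ at $(A,\nabla h)$, applied to some of the $u_i$ and to some factors $\nabla h^{(|J|)}(A)[u_i:i\in J]$ with $0<|J|<j$. Every $u_i$ occurs exactly once in each term. Suppose that the required bound holds for all orders less than $j$ and for all $p$. H\"older's inequality then gives $\|R\|_{L^p}\leq C|u_1|_0\cdots|u_j|_0$, and \eqref{Lp} completes the induction. The last assertion of (b) follows by taking $p>\nu$.

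(c) Let $f=E(A,\nabla h)\det K'$, and let $\delta_x$ be the Dirac mass at $x$. A change of variables shows that
\[
B=\int_\T f(x)\,\delta_{K(x)}\,dx .
\]
The map $x\mapsto\delta_x$ is of class $C^{j+1}$ from $\T$ to $H^{-m}$. So the integral is a $C^j$ function of $(f,h)\in L^1\times C^0$, with derivatives bounded on bounded sets. By (b) and H\"older's inequality, $A\mapsto(f,h)\in L^1\times C^0$ is $j$-regular. Hence so is $B$.
\end{proof}

\section{The proof for a family of elliptic structures}\label{sec6}

This section proves the following theorem. Neither its domain nor its solution depends on the class $\cX$ in (iii), and no relation between the exponents of $\cX$ is required.

\begin{thm}\label{elliptic}
There are $\epsilon,\rho>0$ with the following property. To each $A\in C^\alpha(\ov\BB_4)$ such that $|A|_\alpha<\epsilon$ and $S_A$ is $\sigma$-integrable in $\BB_4$, one can assign $w_A\in C^{1+\alpha}(\ov\BB_\rho,\C^n)$ so that:
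\begin{enumerate}
\item[(i)] $Z_a^Aw_A=0$, $w_A(0)=0$, and $|w_A-z|_{1+\alpha}\leq C|A|_\alpha$;
\item[(ii)] $\|w_A-w_{A'}\|_{W^{1,p}}\leq C_p|A-A'|_0$ for every $p<\infty$;
\item[(iii)] if $A^\mu$, $\mu\in\Pi$, is a family of such matrices and $A^\mu(x)$ is of class $\cX$ in $(x,\mu)$, then so is $w_{A^\mu}(x)$.
\end{enumerate}
\end{thm}

For a small $\epsilon_1>0$, let $\mathcal G$ be the set of $B\in C^\alpha(\T)$ such that $|B|_\alpha<\epsilon_1$, $\vartheta B=0$, and $S_B$ is $\sigma$-integrable in $\BB_2$. We shall decrease $\epsilon_1$ finitely many times, in a way that depends only on $n,M,\alpha,\sigma$. Write $|\cdot|_{\rho;j}$ for the norm of $C^j(\ov\BB_\rho)$, and define a complex bilinear operator by
\[
q(B,V)_b=D_a'\bigl(B_a^l\,\pd_{z_l}V_b-B_b^l\,\pd_{z_l}V_a\bigr).
\]

\begin{lemma}\label{smooth}
Every $B\in\mathcal G$ is smooth in $\BB_2$ and satisfies there
\begin{equation}\label{second}
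\cN(B)=0,\qquad\Delta B+q(B,B)=0 .
\end{equation}
Moreover, $|B|_{\rho;j}\leq C_{\rho,j}|B|_\alpha$ for all $\rho<2$ and $j\in\N$.
\end{lemma}

\begin{proof}
\emph{Step 1: Sobolev regularity.} The expression $\cN(B)$ is not yet defined, so we treat $B$ together with an integrating factor. Fix $x_0\in\BB_2$. Near $x_0$ there is $g\in C^\alpha$ with $g(x_0)=1$ and $d(g\Omega_B)=\beta\wedge g\Omega_B\in H^{-\sigma}_\loc$. Put $U=(g-1,B)$. We work on a ball about $x_0$ where $|U|<2\epsilon_1$. Write $dz=dz_1\wedge\dots\wedge dz_n$, let $dz^{(k)}$ be this product with $dz_k$ omitted, and let $B^k=B_a^kd\tau_a$. Then
\[
g\Omega_B=dz+\ell(U)+Q(U),\qquad\ell(U)=(g-1)\,dz+\sum_k(-1)^kB^k\wedge dz^{(k)},
\]
where $Q$ is a polynomial that vanishes to second order at $0$.

The constant coefficient operator $PU=(d\ell(U),\vartheta B)$ has injective symbol. Indeed, let $\eta\neq0$ be a real covector, so that $\eta'':=\eta(D_a)\,d\tau_a\neq0$, and let $U$ be in the kernel of the symbol at $\eta$. The terms of degree two in $d\tau$ in $\eta\wedge\ell(U)=0$ give $B^k=c_k\eta''$. The symbol of $\vartheta$ then gives $c_k|\eta|^2=0$. Thus $B=0$, and $(g-1)\,\eta''\wedge dz=0$ gives $g=1$. Consequently there is a Fourier multiplier $P^\dagger$ of order $-1$ on $\T$ such that $P^\dagger PV$ equals $V$ minus its mean.

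Let $\chi$ be a cut-off function supported in the ball and equal to $1$ near $x_0$, and let $V=\chi U$. We have $PU=(d(g\Omega_B)-dQ(U),0)$. Hence $PV+(d(\chi Q(U)),0)\in H^{-\sigma}(\T)$, and
\[
V=\mathcal R(\chi Q(U))+V_0,\qquad V_0\in H^{1-\sigma}(\T),
\]
where $\mathcal R$ is a fixed Fourier multiplier of order $0$. Let $T_v$ be translation by a small vector $v$. Since $|Q'(U)|\leq C\epsilon_1$ with $C$ independent of $\chi$, we have the pointwise bound
\[
|(T_v-I)(\chi Q(U))|\leq C\epsilon_1|(T_v-I)V|+C_\chi|v| .
\]
For small $\epsilon_1$ it follows that
\[
\|(T_v-I)V\|_{L^2}\leq2\|(T_v-I)V_0\|_{L^2}+C_\chi'|v| .
\]
By \eqref{gagl}, with $1-\sigma$ in place of $\sigma$, we get $V\in H^{1-\sigma}$. Thus $g$ and $B$ are in $H^{1-\sigma}$ near $x_0$. Lemma~\ref{forms}(c) now gives $\cN(B)=0$ near $x_0$, hence in $\BB_2$.

\emph{Step 2: smoothness.} The equations $\cN(B)=0$ and $\vartheta B=0$ have the form
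\begin{equation}\label{first}
P_1B+\langle B,\nabla B\rangle=0,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is a constant bilinear map and $P_1B=(D_aB_b-D_bB_a,\vartheta B)$. The symbol of $P_1$ is injective, by the computation above. For $\chi\in C_c^\infty(\BB_2)$, the function $V=\chi B\in H^{1-\sigma}(\T)$ satisfies
\begin{equation}\label{local}
P_1V+\langle B,\nabla V\rangle=R,\qquad|R|_\alpha\leq C_\chi|B|_\alpha .
\end{equation}
Therefore $V+P_1^\dagger\langle B,\nabla V\rangle\in C^{1+\alpha}(\T)$. If $\epsilon_1$ is small, the operator $V\mapsto P_1^\dagger\langle B,\nabla V\rangle$ has norm at most $1/2$ both on $H^{1-\sigma}$ and on its subspace $C^{1+\alpha}$, each with its own norm. The Neumann series shows that $V\in C^{1+\alpha}$, with $|V|_{1+\alpha}\leq C(|R|_\alpha+|V|_0)$.

Suppose that $B$ is locally $C^{j+\alpha}$ in $\BB_2$, $j\geq1$, with the asserted bounds. Differentiate \eqref{first} $j-1$ times and take a difference quotient. We see that $V=\chi\,|v|^{-1}(T_v-I)\pd^{j-1}B$ again satisfies \eqref{local}, uniformly for small $v$. Hence $B$ is locally $C^{j+1+\alpha}$ with the asserted bounds. Finally, applying $D_a'$ to $\cN_{ab}(B)=0$ and using $\vartheta B=0$ gives the second equation in \eqref{second}.
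\end{proof}

On $\mathcal G$, weak dependence on a parameter implies strong dependence.

\begin{lemma}\label{upgrade}
Let $m,j\in\N$ and $\rho<2$. For $B,B'\in\mathcal G$ we have
\begin{equation}\label{lip}
|B-B'|_{\rho;j}\leq C\|B-B'\|_{H^{-m}} .
\end{equation}
If $B^\mu\in\mathcal G$ and $\mu\mapsto B^\mu$ is of class $\cX$ with values in $H^{-m}(\T)$, then it is of class $\cX$ with values in $C^j(\ov\BB_\rho)$.
\end{lemma}

\begin{proof}
Let $\Lambda_BV=\Delta V+q(B,V)+q(V,B)$. As $B$ ranges over the convex hull of $\mathcal G$, these operators are uniformly elliptic. Their coefficients are bounded in $C^\infty(\BB_2)$ by Lemma~\ref{smooth}. We use the interior estimate
\[
\|\chi V\|_{H^{i+2}}\leq C\bigl(\|\tilde\chi\Lambda_BV\|_{H^i}+\|\tilde\chi V\|_{H^{i+1}}\bigr),
\]
valid for all $i\in\mathbb Z$ when $\chi,\tilde\chi\in C_c^\infty(\BB_2)$ and $\tilde\chi=1$ near the support of $\chi$. Iterating it, we obtain $\rho'<2$ and $j'$ such that
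\begin{equation}\label{int}
|V|_{\rho;j}\leq C\bigl(|\Lambda_BV|_{\rho';j'}+\|V\|_{H^{-m}}\bigr)
\end{equation}
for all $V\in H^{-m}(\T)$ that are smooth in $\BB_2$, uniformly in $B$. By \eqref{second} we have $\Lambda_{(B+B')/2}(B-B')=0$. This proves \eqref{lip}.

For $\gamma\in\Gamma$, let $B_\gamma=\pd_\mu^\gamma B$ be the derivative in $H^{-m}$. We show by induction on $|\gamma|$ that it is also a continuous derivative in the topology of $C^\infty(\BB_2)$, and that its increments are $O(\omega)$ in every seminorm. We shall use the fact that a bounded family in $C^\infty(\BB_2)$ which converges in $H^{-m}$ converges in $C^\infty(\BB_2)$.

The case $\gamma=0$ follows from \eqref{lip}. Once $B_\gamma$, $\gamma\neq0$, is known to be a derivative in $C^\infty(\BB_2)$, differentiation of \eqref{second} gives
\[
\Lambda_BB_\gamma=R_\gamma:=-\sum_{0<\gamma'<\gamma}\binom{\gamma}{\gamma'}q(B_{\gamma'},B_{\gamma-\gamma'}).
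\]
For two parameter values this yields
\begin{equation}\label{diff}
\Lambda_{B^{\mu'}}(B^{\mu'}_\gamma-B^\mu_\gamma)=R^{\mu'}_\gamma-R^\mu_\gamma-(\Lambda_{B^{\mu'}}-\Lambda_{B^\mu})B^\mu_\gamma .
\end{equation}
The only increments on the right are those of $B_{\gamma'}$ with $\gamma'<\gamma$.

Now let $\gamma=\gamma_0+e_i\in\Gamma$, where $e_i$ is a unit vector, and assume the claim for lower orders. The difference quotients of $B_{\gamma_0}$ in the direction $e_i$ are bounded in $C^\infty(\BB_2)$, uniformly in $\mu$. For $\gamma_0=0$ this follows from \eqref{lip}. Otherwise it follows from \eqref{int} and \eqref{diff} for $\gamma_0$, because $\gamma'<\gamma_0$ implies $\gamma'+e_i<\gamma$. These quotients converge to $B_\gamma$ in $H^{-m}$, hence in $C^\infty(\BB_2)$. The limit is bounded in $C^\infty(\BB_2)$ and continuous in $H^{-m}$, hence continuous in $C^\infty(\BB_2)$. Now \eqref{diff} holds for $\gamma$, and its right side is $O(\omega)$ by induction. By \eqref{int}, so is the increment of $B_\gamma$.
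\end{proof}

Next we express the first integrals of $S_B$ holomorphically in terms of the boundary values of $B$. The proof uses localized translations, a device due to Escher, Pr\"uss and Simonett~\cite{EPS03} that develops the parameter trick of Angenent~\cite{An90}. We regard $(z,\tau)$ as complex linear coordinates on the complexification $\C^\nu$ of $\R^\nu$.

\begin{lemma}\label{holo}
There are $\delta>0$ and a bounded holomorphic map $G(x,f)\in\C^n$, defined for $x\in\C^\nu$, $|x|<\delta$, and for matrix functions $f\in C^{2+\alpha}(\pd\BB_1)$, $|f|_{2+\alpha}<\delta$, such that $G(x,0)=z$ and the following holds. If $\epsilon_1$ is small, $B\in\mathcal G$ and $f=B|_{\pd\BB_1}$, then $|f|_{2+\alpha}<\delta/2$ and $Z_a^BG(\cdot,f)=0$ in $\BB_\delta$.
\end{lemma}

\begin{proof}
Fix a real $\chi\in C_c^\infty(\BB_1)$ with $\chi(0)=1$. For small $v\in\R^\nu$, the map $\psi_v(x)=x+\chi(x)v$ is a diffeomorphism of $\ov\BB_1$ that fixes the boundary. The chain rule gives
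\[
(\pd_{x_j}u)\circ\psi_v=\pd_j^v(u\circ\psi_v),\qquad
\pd_j^v:=\pd_{x_j}-\frac{\pd_{x_j}\chi}{1+v\cdot\nabla\chi}\,v\cdot\nabla .
\]
The operators $\pd_j^v$ depend holomorphically on small $v\in\C^\nu$. Let $\mathcal E(v,V)$ be the expression $\Delta V+q(V,V)$ with each $\pd_{x_j}$ replaced by $\pd_j^v$. The map
\[
(v,V)\mapsto(\mathcal E(v,V),V|_{\pd\BB_1})\in C^\alpha(\ov\BB_1)\times C^{2+\alpha}(\pd\BB_1)
\]
is holomorphic near $0$ in $\C^\nu\times C^{2+\alpha}(\ov\BB_1)$. Its derivative in $V$ at $0$ is $V\mapsto(\Delta V,V|_{\pd\BB_1})$, an isomorphism by Schauder theory. So the problem $\mathcal E(v,V)=0$, $V|_{\pd\BB_1}=f$ has a unique small solution $V(v,f)$, holomorphic in $(v,f)$ near $0$. Put $\tilde B(v,f)=V(v,f)(0)$. Then $\tilde B(v,0)=0$.

Let $B\in\mathcal G$ and $f=B|_{\pd\BB_1}$. If $\epsilon_1$ and $v\in\R^\nu$ are small, Lemma~\ref{smooth} shows that $B\circ\psi_v$ is a small solution of this problem. Hence $B(v)=\tilde B(v,f)$. In other words, $\tilde B(\cdot,f)$ is a holomorphic extension of $B$.

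For arbitrary small $(z,\tau,f)$, solve
\[
\zeta'(u)=\tau_a\tilde B_a(\zeta(u),u\tau,f)\quad(0\leq u\leq1),\qquad\zeta(1)=z,
\]
and put $G(z,\tau,f)=\zeta(0)$. By Picard iteration, $G$ is bounded and holomorphic on a product of small balls, and $G(z,\tau,0)=z$. When $f$ comes from $B\in\mathcal G$, the holomorphic vector fields $\pd_{\tau_a}+\tilde B_a^k\pd_{z_k}$ commute, because $\cN(B)=0$. By the holomorphic Frobenius theorem they have a $\C^n$-valued first integral near $0$ that equals $z$ on $\tau=0$. It is constant on the curves $(\zeta(u),u\tau)$, so it agrees with $G(\cdot,f)$ near $0$. By analytic continuation, $G(\cdot,f)$ is a first integral on the whole ball. The bound on $f$ follows from Lemma~\ref{smooth} after a last decrease of $\epsilon_1$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{elliptic}}]
Multiply $A$ by a fixed function in $C_c^\infty(\BB_4)$ that equals $1$ on $\BB_3$, and regard the product as a function on $\T$. We still denote it by $A$. If $\epsilon$ is small, then $A\in\cA$. Let $h,K,B$ be given by Proposition~\ref{gauge}, and let $\rho=\min(1,\delta/4)$. For small $\epsilon$ we have $K(\BB_3)\supset\BB_2$ and $K(\ov\BB_\rho)\subset\BB_{\delta/2}$, and $B\in\mathcal G$ by Lemma~\ref{forms}(a). Define
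\begin{equation}\label{defw}
w_A(x)=G(K(x),f)-G(K(0),f),\qquad f=B|_{\pd\BB_1}.
\end{equation}
By Cauchy's estimates, each derivative of $G$ is bounded on the product of the balls of radius $\delta/2$.

Since $K_*S_A=S_B$, we have $Z_a^Aw_A=0$. The bound in (i) follows from $G(x,0)=z$ and $|h|_{1+\alpha}+|f|_{2+\alpha}\leq C|A|_\alpha$. By Proposition~\ref{gauge}(b),(c), the convexity of $\cA$, and \eqref{lip}, the data belonging to $A$ and $A'$ satisfy
\[
\|h-h'\|_{W^{1,p}}+|h-h'|_0+|f-f'|_{2+\alpha}\leq C_p|A-A'|_0 .
\]
Differentiating \eqref{defw} once, we obtain (ii).

For (iii), uniform continuity shows that $(x,\mu)\mapsto A^\mu(\cdot+x)$ is of class $\cX$ as a map into $C^0(\T)$. Its values lie in $\cA$. Since $h$ commutes with translations,
\[
h(A^\mu)(x)=h\bigl(A^\mu(\cdot+x)\bigr)(0).
\]
By Proposition~\ref{gauge}(b) and Lemma~\ref{chain1}, this function of $(x,\mu)$ is of class $\cX$. Hence so is $K^\mu(x)$.

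Let $\cX'$ be the class in $\mu$ obtained from $\cX$ by fixing $x$. By Proposition~\ref{gauge}(c) and Lemma~\ref{chain1}, the map $\mu\mapsto B(A^\mu)\in H^{-m}$ is of class $\cX'$ for large $m$. By Lemma~\ref{upgrade}, so is $\mu\mapsto f^\mu\in C^{2+\alpha}(\pd\BB_1)$. A function of $\mu$ of class $\cX'$ is of class $\cX$ as a function of $(x,\mu)$. Thus all the arguments of $G$ in \eqref{defw} are of class $\cX$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{NN}}]
We may assume that $n\geq1$. If a $C^{1+\alpha}$ diffeomorphism with complex components $w_k$ normalizes $S$, then $dw_1\wedge\dots\wedge dw_n$ is a closed $C^\alpha$ form that spans $\Lambda^nS^\perp$. So (a) implies (b). Taking $\beta=0$ shows that (b) implies (c). Assume (c). By Lemma~\ref{frame} we may suppose that $S=S_A$ with $|A|_\alpha$ small. By Theorem~\ref{elliptic}(i), the map $(w_A,t)$ is a $C^{1+\alpha}$ diffeomorphism near $0$, and the differentials of the components of $w_A$ span $S^\perp$. This proves (a).
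\end{proof}

In particular, a weakly integrable $C^\alpha$ bundle is $\sigma$-integrable for every $\sigma\in(0,\alpha)$.

\section{The proof for a family of Levi-flat structures}\label{sec7}

\begin{proof}[Proof of Theorems~{\rm\ref{main}(i)} and~{\rm\ref{rough}}]
Take $\alpha=3/4$ for the first theorem and $\alpha=r$ for the second, and let $\sigma=\alpha/2$. Apply Lemma~\ref{frame} with a small $\epsilon$ to obtain $\varphi^\la$ and the frames \eqref{frames}. Lemma~\ref{real} then gives maps $\Phi^\la(x,\xi)=(x,\phi^\la(x,\xi))$ that send the planes $\xi=\text{const}$ to leaves. For the first theorem, these maps and their inverses are in $\cC^{r,s}$. For the second we use Lemma~\ref{real} with both exponents equal to $\Lip$, so they are Lipschitz in $(y,\la)$. If $n=0$, we take $F^\la=(\Phi^\la)^{-1}\circ\varphi^\la$. Assume from now on that $n\geq1$.

Let $\mu=(\xi,\la)$, where $\xi$ ranges over a small closed box about $0$. Use $x$ as a coordinate on the leaf labeled by $\mu$. The restriction of the structure to this leaf is $S_{\hat A^\mu}$, where
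\[
\hat A^\mu(x)=A^\la(x,\phi^\la(x,\xi)).
\]
We have $|\hat A^\mu|_\alpha\leq C\epsilon$, because $\pd_x\phi^\la$ is bounded. By the composition properties in section~\ref{sec2}, $\hat A$ is in $\cC^{r,s}$ as a family of functions of $(x,\xi)$.

Each $S_{\hat A^\mu}$ is weakly integrable. For the first theorem this is Lemma~\ref{leaf}. For the second it is the hypothesis, and Lemma~\ref{leaf} proves the assertion made there about $r>1/2$. By the remark after the proof of Proposition~\ref{NN}, all these bundles are $\sigma$-integrable. Theorem~\ref{elliptic} thus gives $w^\mu=w_{\hat A^\mu}$ on a fixed ball $\ov\BB_\rho$. By part (iii) of that theorem, the family
\[
\Theta^\la(x,\xi)=(w^\mu(x),t,\xi)
\]
is in $\cC^{r,s}$. This includes $r=\infty$, since $w^\mu$ does not depend on the class $\cX$.

For small $\epsilon$ we have $|\nabla_x(w^\mu-z)|\leq1/2$. So $x\mapsto(w^\mu(x),t)$ is a $C^{1+\alpha}$ diffeomorphism that fixes $0$, and the image of $\BB_{\rho/2}$ contains $\BB_{\rho/4}$. It carries $S_{\hat A^\mu}$ to the span of \eqref{model}. Its inverse $X^\mu$ satisfies, on $\BB_{\rho/4}$,
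\[
|X^\mu(x)-X^{\mu'}(x')|\leq2|x-x'|+2\sup_{\BB_{\rho/2}}|w^\mu-w^{\mu'}| .
\]
For $r<\Lip$ this shows that $\{(\Theta^\la)^{-1}\}\in\cC^{r,s}$. For $r\geq\Lip$ it verifies the hypothesis of Lemma~\ref{chain2}(c), which gives the same conclusion.

Now put
\[
F^\la=\Theta^\la\circ(\Phi^\la)^{-1}\circ\varphi^\la .
\]
This map normalizes $S^\la$ and sends $p$ to $0$. By compactness of $[0,1]$, it and its inverse are defined on neighborhoods of $p$ and $0$ independent of $\la$. Both families are in $\cC^{r,s}$ by the composition properties. This proves Theorem~\ref{main}(i) and the first conclusion of Theorem~\ref{rough}.

In the latter theorem $F^\la$ is $C^{1+r}$ on each leaf by construction. For the last assertion, apply the interpolation inequality
\[
|u|_0\leq C\|u\|_{L^p}^{\kappa}\,|u|_r^{1-\kappa},\qquad\kappa=\frac{rp}{rp+\nu},
\]
to $u=\nabla_xw^\mu-\nabla_xw^{\mu'}$. By Theorem~\ref{elliptic}(i),(ii), we find that $\nabla_xw^\mu(x)$ is H\"older of order $r\kappa$ in $(x,\xi)$. Here $\kappa\to1$ as the Lebesgue exponent tends to infinity. In the coordinates $\varphi^\la$, the pull-backs of \eqref{model} are linear combinations of the Lipschitz fields $Y_j$. Their coefficients are smooth functions of $(\nabla_xw)\circ(\Phi^\la)^{-1}$. Hence they are of class $C^{r'}$ for every $r'<r$.
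\end{proof}

\appendix
\section{Two chain rules with parameter}

\begin{proof}[Proof of Lemma~{\rm\ref{chain1}}]
Since $C^\alpha(\T)$ is dense in $C^0(\T)$, each $\cT^{(i)}(A)$ with $i\leq j$ extends to a bounded multilinear map on $C^0(\T)$. We use the norm of such maps. Taylor's formula along a segment in $\cA$ gives
\begin{align*}
\|\cT^{(i)}(A')-\cT^{(i)}(A)\|&\leq C|A'-A|_0, && i\leq j-1,\\
\|\cT^{(i)}(A')-\cT^{(i)}(A)-\cT^{(i+1)}(A)[A'-A,\,\cdot\,]\|&\leq C|A'-A|_0^2, && i\leq j-2.
\end{align*}
The second inequality shows that
\[
\pd_{\mu_l}\bigl(\cT^{(i)}(A^\mu)\bigr)=\cT^{(i+1)}(A^\mu)[\pd_{\mu_l}A^\mu,\,\cdot\,],\qquad i\leq j-2,
\]
whenever $\pd_{\mu_l}A^\mu$ exists in $C^0(\T)$. By induction, for $\gamma\in\Gamma$ the derivative $\pd^\gamma\cT(A^\mu)$ exists and is a finite sum of terms
\[
\cT^{(i)}(A^\mu)[\pd^{\gamma_1}A^\mu,\dots,\pd^{\gamma_i}A^\mu],\qquad\gamma_1+\dots+\gamma_i=\gamma,\quad i\leq|\gamma|<j .
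\]
By the first inequality and the hypothesis, each factor is continuous and has increments $O(\omega)$.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{chain2}}]
(a) Continuity and the condition in $y$ are clear. If $\{s\}>0$, then
\[
|u^\la(\Xi^\la(y))-u^{\la'}(\Xi^{\la'}(y))|\leq C|\la-\la'|^{s_*\{r\}}+C|\la-\la'|^{\{s\}},
\]
and \eqref{adm} gives the condition in $\la$.

(b) A family $\{\Theta^\la\}\in\cC^{r,s}$ has the properties required of $\Xi^\la$. An allowed derivative of $u^\la\circ\Theta^\la$ is a polynomial in allowed derivatives of $\Theta$ and in allowed derivatives of $u$ composed with $\Theta^\la$. Now apply (a).

(c) For $r=\Lip$ we have $\{s\}=s_*$, and there is nothing to prove. Let $r\geq1$ and $\Xi^\la=(\Theta^\la)^{-1}$. Since $\Xi^\la$ is Lipschitz, the Jacobian matrix $\pd_y\Theta$ is invertible. We have
\[
\pd_y\Xi=(\pd_y\Theta)^{-1}\circ\Xi,\qquad\pd_\la\Xi=-\bigl((\pd_y\Theta)^{-1}\pd_\la\Theta\bigr)\circ\Xi,
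\]
the second formula being used only when $[s]\geq1$. By induction, each allowed derivative of $\Xi$ of positive order has the form $u^\la\circ\Xi^\la$, where $u$ is a polynomial in $1/\det\pd_y\Theta$ and in allowed derivatives of $\Theta$. Again (a) applies.
\end{proof}

\end{document}
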